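\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cBC}{c_1^{\mathrm{BC}}}
\newcommand{\cqBC}{c_1^{\mathrm{qBC}}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{es}[thm]{Example}
\numberwithin{equation}{section}

\title[Canonical bundles and Obata holonomy]{Canonical bundles and Obata holonomy of compact hypercomplex manifolds}
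\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Obata holonomy of a compact hypercomplex manifold lies in $\SL(n,\H)$ if and only if the first Bott-Chern class vanishes for three linearly independent complex structures of the hypercomplex sphere. Unlike the criteria of Verbitsky and of Fusi and Gentili, this one involves no special metric. It answers positively the open question whether holomorphic triviality of all the canonical bundles forces the holonomy reduction. We also prove that two non-antipodal complex structures are enough for invariant structures on quotients of Lie groups, for Obata-flat structures, and for arbitrary structures on a class of manifolds containing all solvmanifolds. In each of these three classes one complex structure is not enough.
\end{abstract}

\maketitle

\section{Introduction}

The holonomy of the Obata connection is a basic invariant of a hypercomplex manifold, and deciding when it reduces is a recurring problem in the subject, see for instance \cite{BFGV,IP,Ver}. The reduction to $\SL(n,\H)$ has a special place, since it plays the part of the Calabi-Yau condition. It holds on all hypercomplex nilmanifolds \cite{BDV} and it is the setting for the cohomological theory of \cite{GLV}. The purpose of this paper is to detect it from the underlying complex manifolds alone.

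\smallskip
Let $(M^n,\mathsf H)$ be a hypercomplex manifold of real dimension $4n$, always assumed connected. Here $\mathsf H=\{aI+bJ+cK\mid (a,b,c)\in S^2\}$ is the sphere of complex structures generated by anticommuting $I,J$ and $K=IJ$. The \emph{Obata connection} $\nabla$ is the only torsion-free connection for which every $L\in\mathsf H$ is parallel \cite{Obata}. One calls $(M,\mathsf H)$ an \emph{$\SL(n,\H)$-manifold} when $\mathrm{Hol}(\nabla)\subseteq\SL(n,\H)$. In that case all the canonical bundles $K(M,L)$, $L\in\mathsf H$, are holomorphically trivial \cite{Ver}.

For compact $M$ the converse has been studied under metric assumptions. Verbitsky \cite[Theorem 2.3]{Ver} proved that triviality of one $K(M,L)$ suffices when there is an HKT metric. Andrada and Tolcachier \cite[Example 6.3]{AT} showed that this fails in general, by means of an $8$-dimensional solvmanifold on which $K(M,I)$ is trivial and $K(M,J)$ is not. To our knowledge, the strongest general result is due to Fusi and Gentili \cite[Theorem 1.1]{FG}: $(M,\mathsf H)$ is $\SL(n,\H)$ exactly when its first quaternionic Bott-Chern class $\cqBC(M,\mathsf H)$ is zero and it carries a \emph{quaternionic Gauduchon metric}, that is, a hyperhermitian metric with $\partial\partial_J\Omega^{n-1}=0$. Without such a metric, it was not known whether the $\SL(n,\H)$ condition follows even from the triviality of $K(M,L)$ for \emph{every} $L\in\mathsf H$. This problem is recorded in \cite[Remark 3.10]{FG}, with reference to \cite[Remark 6.4]{AT}.

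Our main theorem solves it, under considerably weaker hypotheses. We write $\cBC(M,L)$ for the first Bott-Chern class of the complex manifold $(M,L)$. It vanishes as soon as some positive power of $K(M,L)$ is holomorphically trivial.

\begin{thm}\label{Thm:three}
For a compact hypercomplex manifold $(M^n,\mathsf H)$ the following are equivalent:
\begin{enumerate}
\item\label{it:SL} $(M,\mathsf H)$ is an $\SL(n,\H)$-manifold;
\item\label{it:three} $\cBC(M,L)=0$ for three linearly independent $L\in\mathsf H$;
\item\label{it:inf} $K(M,L)$ is holomorphically trivial for infinitely many $L\in\mathsf H$.
\end{enumerate}
\end{thm}

\noindent Thus $M$ is $\SL(n,\H)$ precisely when $(M,I)$, $(M,J)$ and $(M,K)$ are non-K\"ahler Calabi-Yau manifolds in the sense of \cite{Tos}. The vanishing of a single $\cBC(M,L)$ implies $\cqBC(M,\mathsf H)=0$, see \cite[Remark 3.3]{FG}. Hence the theorem shows that the metric hypothesis of \cite[Theorem 1.1]{FG} can be dropped once this vanishing is imposed in three independent directions. The special metric then becomes part of the conclusion.

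\begin{cor}\label{Cor:Ricci}
Let $(M^n,\mathsf H,g)$ be a compact hyperhermitian manifold. If $g$ is Chern-Ricci flat with respect to $I$, $J$ and $K$, then $\Omega^n$ is Obata-parallel and $(M,\mathsf H)$ admits a quaternionic Gauduchon metric.
\end{cor}

\noindent The first conclusion is obtained in \cite[Proposition 3.6]{FG} by assuming the second.

\smallskip
Since $\cBC(M,L)$ and $\cBC(M,-L)$ vanish together, the example of Andrada and Tolcachier shows that the best one could hope for in \eqref{it:three} is a pair of non-antipodal complex structures. We reach this optimal number in several situations.

\begin{thm}\label{Thm:two}
Let $(M^n,\mathsf H)$ be a compact hypercomplex manifold satisfying one of the following:
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{it:hom} $M=\Gamma\backslash G$, with $\Gamma$ a discrete subgroup of a connected Lie group $G$, and $\mathsf H$ is left-invariant;
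\item\label{it:flat} the Obata connection is flat;
\item\label{it:top} the maximal free abelian covering of $M$ has finite Betti numbers;
\item\label{it:b1} $b_1(M)\le 1$.
\end{enumerate}
Then $(M,\mathsf H)$ is $\SL(n,\H)$ if and only if $\cBC(M,L_1)=0$ and $\cBC(M,L_2)=0$ for some $L_1,L_2\in\mathsf H$ with $L_1\ne\pm L_2$.
\end{thm}

\noindent Condition \eqref{it:top} is purely topological. It covers every hypercomplex structure, invariant or not, on a solvmanifold or on the product of a torus with a simply connected manifold. For each $n\ge2$ there is a manifold satisfying \eqref{it:hom}, \eqref{it:flat} and \eqref{it:top} on which one complex structure is not enough, see Example \ref{Ex:flat}. We have not been able to decide whether two complex structures suffice on \emph{every} compact hypercomplex manifold. Proposition \ref{Prop:circle} lists properties that a counterexample would need to have.

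\smallskip
The implication \eqref{it:inf}$\Rightarrow$\eqref{it:SL} of Theorem \ref{Thm:three} is an elementary argument with periods, and the substance lies in \eqref{it:three}$\Rightarrow$\eqref{it:SL}. Let $\eta$ be the connection form of $\nabla$ on the canonical bundle. After a conformal change, \eqref{it:three} says that $I\eta,J\eta,K\eta$ are closed, so that locally they are the differentials of a map to $\R^3$ resembling a hyperk\"ahler moment map. We prove an analogue of the Duistermaat-Heckman theorem \cite{DH} for its first component $x$. When $x$ is a globally defined circle-valued map, this says that, away from the critical values, the push-forward of the volume form under $x$ is annihilated by $(\frac{d}{dx}-2\ii)^{2n}$. Being real, it is also annihilated by the conjugate operator, and so it vanishes, which is absurd unless $\eta=0$. The actual proof is phrased with differential forms and needs no rationality of periods. Its tools are adapted from familiar ones: the twistor family of holomorphic forms \cite{HKLR}, the deformed de Rham differential of \cite{Witten,Sabbah}, and the inversion of a homotopy operator away from a zero set, as in equivariant localisation \cite{BV}.

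\smallskip
The paper is arranged as follows. Section \ref{Sec:pre} recalls the properties of $\eta$, finds one metric suited to all complex structures at once, and introduces the twistor family of complex volume forms. Theorem \ref{Thm:three} and Corollary \ref{Cor:Ricci} are proved in Section \ref{Sec:three}, and Theorem \ref{Thm:two} in Section \ref{Sec:two}. Section \ref{Sec:Ex} contains the examples.

\section{Preliminary results}\label{Sec:pre}

\subsection{The Obata connection on the canonical bundle}
We follow the notation of \cite{FG}. For a $1$-form $\theta$ and $A$ in the real span of $\mathsf H$ we set $A\theta:=\theta\circ A$, and we let $L\in\mathsf H$ act on forms of higher degree multiplicatively. Unless otherwise stated, bidegrees refer to $I$.

A hyperhermitian metric $g$ determines the $(2,0)$-form $\Omega=\frac12(\omega_J+\ii\,\omega_K)$, which is non-degenerate and satisfies $J\Omega=\bar\Omega$. We put
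\[
\Theta:=\Omega^n\,,\qquad \nu:=\Theta\wedge\bar\Theta\,,
\]
and orient $M$ by the real volume form $\nu$. As $I$ and $J$ are parallel and $J\Theta=\bar\Theta$, there is a \emph{real} $1$-form $\eta$ such that
\begin{equation}\label{eq:eta}
\nabla\Theta=\eta\otimes\Theta\,.
\end{equation}
Replacing $\Omega$ with $\mathrm e^{f/n}\Omega$ changes $\eta$ into $\eta+df$. The manifold is $\SL(n,\H)$ if and only if $\eta=0$ for some hyperhermitian metric \cite[Proposition 3.5]{FG}. Moreover, by \cite[Proposition 2.6(b)]{FG}, the Chern-Ricci form of $(g,L)$ is $\Ric^{\mathrm{Ch}}_{\omega_L}=dL\eta$. Consequently
\begin{equation}\label{eq:BC}
\cBC(M,L)=0\quad\Longleftrightarrow\quad dL(\eta+df)=0\ \text{ for some }f\in C^\infty(M,\R)\,.
\end{equation}

Given $L\in\mathsf H$, choose a unit quaternion $u$, viewed as a parallel endomorphism of $TM$, with $u^{-1}Iu=L$, and set $\Theta_L:=\Theta(u\,\cdot,\dots,u\,\cdot)$. This is a nowhere vanishing section of $K(M,L)$ with $\Theta_L\wedge\bar\Theta_L=\nu$ and $\nabla\Theta_L=\eta\otimes\Theta_L$. Since $\nabla$ has no torsion and $\eta-\ii L\eta$ is of type $(1,0)$ for $L$, we get
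\begin{equation}\label{eq:dThetaL}
d\Theta_L=\eta\wedge\Theta_L=\ii\,L\eta\wedge\Theta_L\,.
\end{equation}

\subsection{Adapted metrics}
Fix a hyperhermitian metric and, for a $1$-form $\theta$, define $\delta\theta:=\sum_j(\nabla_{e_j}\theta)(e_j)$, where $(e_j)$ is a local orthonormal frame. The identity behind the next lemma is the one that makes the Chern scalar curvature independent of $L$, cf. \cite[Proposition 2.7]{FG}.

\begin{lem}\label{Lem:max}
Let $(M,\mathsf H,g)$ be a compact hyperhermitian manifold. Then:
\begin{enumerate}
\item\label{max1} if $L\theta$ is closed for some $L\in\mathsf H$, then $\delta\theta=0$;
\item\label{max2} if $f\in C^\infty(M,\R)$ and $\delta df$ is constant, then $f$ is constant;
\item\label{max3} $\delta(L\eta)=0$ for all $L\in\mathsf H$.
\end{enumerate}
\end{lem}
\begin{proof}
From $d(L\theta)(X,Y)=(\nabla_X\theta)(LY)-(\nabla_Y\theta)(LX)$ we obtain
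\begin{equation}\label{eq:trace}
\sum_j d(L\theta)(e_j,Le_j)=-2\delta\theta\,,
\end{equation}
and \eqref{max1} follows. The operator $\delta d$ is elliptic, of second order and without zero order terms. If $\delta df$ is constant, evaluation at a maximum and at a minimum of $f$ shows that it is zero, and the strong maximum principle gives \eqref{max2}.

Differentiating \eqref{eq:dThetaL} yields $d\eta\wedge\Theta_P=0$ for all $P\in\mathsf H$, so the real form $d\eta$ is of type $(1,1)$ for every $P$. Taking $P$ anticommuting with $L$, we find
\[
\sum_j d\eta(e_j,Le_j)=\sum_j d\eta(Pe_j,PLe_j)=-\sum_j d\eta(Pe_j,LPe_j)=-\sum_j d\eta(e_j,Le_j)\,.
\]
This sum is therefore zero, and \eqref{max3} is \eqref{eq:trace} with $\theta=L\eta$.
\end{proof}

Let us set
\[
\mathcal C(M,\mathsf H):=\{L\in\mathsf H\mid \cBC(M,L)=0\}\,,
\]
and call a hyperhermitian metric \emph{adapted} if $dL\eta=0$ for at least one $L\in\mathsf H$. By \eqref{eq:BC}, adapted metrics exist whenever $\mathcal C(M,\mathsf H)\ne\emptyset$.

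\begin{prop}\label{Prop:adapted}
Let $(M,\mathsf H)$ be a compact hypercomplex manifold with an adapted metric, and let $V:=\{A\in\mathrm{span}_\R\mathsf H\mid dA\eta=0\}$. Then:
\begin{enumerate}
\item\label{ad1} $\mathcal C(M,\mathsf H)=V\cap\mathsf H$;
\item\label{ad2} if $\eta\not\equiv0$, the linear map $V\to H^1(M,\R)$, $A\mapsto[A\eta]$, is injective;
\item\label{ad3} if $K(M,L)$ is holomorphically trivial, then $L\in V$ and the periods of $L\eta$ lie in $2\pi\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\delta\eta=0$ by Lemma \ref{Lem:max}\eqref{max1}. Suppose that $dL(\eta+df)=0$ for some $L\in\mathsf H$ and $f\in C^\infty(M,\R)$. Then also $\delta(\eta+df)=0$, so that $f$ is constant. In view of \eqref{eq:BC}, this proves \eqref{ad1}. If $L\eta=df$, then $\delta df=0$ by Lemma \ref{Lem:max}\eqref{max3}, whence $\eta=0$. This is \eqref{ad2}.

Finally, let $h\Theta_L$ be a nowhere vanishing holomorphic section of $K(M,L)$, and write $dh/h=d\log|h|+\ii\,\sigma$. The real form $\sigma$ is closed with periods in $2\pi\Z$. By \eqref{eq:dThetaL}, the form $\eta+dh/h$ is of type $(1,0)$ for $L$, which means $L(\eta+d\log|h|)=-\sigma$. As above $|h|$ is constant, and thus $L\eta=-\sigma$.
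\end{proof}

\noindent In particular, $\mathcal C(M,\mathsf H)$ is always empty, an antipodal pair, a great circle, or the whole sphere.

\subsection{The twistor family of complex volume forms}\label{Sec:twistor}
Let $\alpha$ be the $(1,0)$-part of $\eta$ and define the $(1,0)$-form $\xi:=J\bar\alpha$. Then
\begin{equation}\label{eq:xi}
\xi=\tfrac12(J\eta+\ii\,K\eta)\,,\qquad \bar\alpha-\alpha=\ii\,I\eta\,,\qquad J\alpha=\bar\xi\,,\qquad J\xi=-\bar\alpha\,.
\end{equation}
The forms $\eta$, $I\eta$ and $\xi$ have the same zero set, which we denote by $Z$.

For $\zeta\in\C$, let $\Theta_\zeta$ be the image of $\Theta$ under the $2n$-th exterior power of the endomorphism $\mathrm{Id}+\zeta J$ of $T^*M\otimes\C$. If locally $\Theta=e^1\wedge\dots\wedge e^{2n}$ with $e^j$ of type $(1,0)$, then
\[
\Theta_\zeta=(e^1+\zeta Je^1)\wedge\dots\wedge(e^{2n}+\zeta Je^{2n})\,,
\]
so $\Theta_\zeta$ is a polynomial in $\zeta$ whose coefficients are global smooth forms. For variables $t$ and $z$ we also set
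\begin{equation}\label{eq:phi}
\phi(t,z):=z^{-1}\xi+\ii\,t\,I\eta+z(t^2-1)\bar\xi\,.
\end{equation}

\begin{lem}\label{Lem:twistor}
On any hyperhermitian manifold, with $\zeta=(1-t)z$, we have
\begin{align}
\label{eq:closed} &d\Theta_{\zeta}=\phi(t,z)\wedge\Theta_{\zeta}\,,\qquad d\Theta_{-\zeta}=\phi(t,-z)\wedge\Theta_{-\zeta}\,,\\
\label{eq:pair} &\Theta_\zeta\wedge\Theta_{-\zeta}=4^n(1-t)^{2n}z^{2n}\nu\,.
\end{align}
\end{lem}
\begin{proof}
Since $J$ is parallel, \eqref{eq:eta} gives $\nabla\Theta_\zeta=\eta\otimes\Theta_\zeta$, and hence $d\Theta_\zeta=\eta\wedge\Theta_\zeta$. For every $(1,0)$-form $\theta$ we have $(\theta+\zeta J\theta)\wedge\Theta_\zeta=0$. Choosing $\theta=\alpha$ and $\theta=\xi$, we see that $\alpha+\zeta\bar\xi$ and $\xi-\zeta\bar\alpha$ annihilate $\Theta_\zeta$. By \eqref{eq:xi},
\[
\phi(t,z)-\eta=z^{-1}(\xi-\zeta\bar\alpha)-(1+t)(\alpha+\zeta\bar\xi)\,.
\]
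This proves the first identity in \eqref{eq:closed}, and the second follows on changing the sign of $z$.

In the product $\Theta_\zeta\wedge\Theta_{-\zeta}$ we may first replace each factor $e^j-\zeta Je^j$ with $-2\zeta Je^j$, and then each factor $e^j+\zeta Je^j$ with $e^j$. The result is $(2\zeta)^{2n}\Theta\wedge J\Theta=(2\zeta)^{2n}\nu$.
\end{proof}

\section{Proof of Theorem \ref{Thm:three}}\label{Sec:three}

The proof has two steps. We first construct a twisted primitive of $\nu$ outside $Z$, and then we show that its singularities along $Z$ give no contribution to the total volume. Throughout, a \emph{polynomial form} is a polynomial in one variable whose coefficients are smooth complex differential forms.

\begin{prop}\label{Prop:primitive}
Let $(M^n,\mathsf H,g)$ be a hyperhermitian manifold such that $J\eta$ and $K\eta$ are closed.
\begin{enumerate}
\item\label{prim1} The form $\nu$ is exact on $M\setminus Z$.
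\item\label{prim2} If $I\eta$ is closed as well, there is a polynomial $(4n-1)$-form $\Psi(\kappa)$ on $M\setminus Z$ such that
\[
d\Psi(\kappa)-\kappa\,I\eta\wedge\Psi(\kappa)=\nu\,.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We start with \eqref{prim2}. Let $\mathcal A$ be the space of formal power series in $z$ whose coefficients are polynomial forms in $t$ on $M\setminus Z$. With $\zeta=(1-t)z$, we regard $\Theta_{\pm\zeta}$ as elements of $\mathcal A$. Consider the $\C[t][[z]]$-linear operator on $\mathcal A$ given by
\[
D:=z\big(d-\phi(t,z)\wedge\big)=-\xi\wedge{}+z\big(d-\ii\,t\,I\eta\wedge{}-z(t^2-1)\bar\xi\wedge\big)\,.
\]
The forms $\xi$, $\bar\xi$ and $I\eta$ are closed, so $D^2=0$. Furthermore, $D\Theta_\zeta=0$ by \eqref{eq:closed}.

Choose a smooth complex vector field $X$ on $M\setminus Z$ with $\xi(X)=1$. Then
\[
P:=-(D\iota_X+\iota_XD)=\mathrm{Id}+zQ
\]
for some $\C[t][[z]]$-linear operator $Q$ on $\mathcal A$. Hence $P$ has the inverse $\sum_{k\ge0}(-zQ)^k$, in which only finitely many terms affect each power of $z$. As $D^2=0$, the operators $P$ and $P^{-1}$ commute with $D$. From $P\Theta_\zeta=-D\iota_X\Theta_\zeta$ we deduce
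\[
\Theta_\zeta=d\gamma-\phi(t,z)\wedge\gamma\,,\qquad\text{where}\quad\gamma:=-zP^{-1}\iota_X\Theta_\zeta\in z\mathcal A\,.
\]
Now $\phi(t,z)+\phi(t,-z)=2\ii\,t\,I\eta$. Therefore the Leibniz rule and Lemma \ref{Lem:twistor} give
\[
\big(d-2\ii\,t\,I\eta\wedge\big)(\gamma\wedge\Theta_{-\zeta})=\Theta_\zeta\wedge\Theta_{-\zeta}=4^n(1-t)^{2n}z^{2n}\nu\,.
\]
The operator on the left does not involve $z$. So, if $\Psi_+(t)$ is the coefficient of $z^{2n}$ in $4^{-n}\gamma\wedge\Theta_{-\zeta}$, then $\Psi_+$ is a polynomial form and
\begin{equation}\label{eq:plus}
\big(d-2\ii\,t\,I\eta\wedge\big)\Psi_+(t)=(1-t)^{2n}\nu\,.
\end{equation}

Recall that $\nu$ and $I\eta$ are real. Let $\Psi_-(t)$ be obtained from $\Psi_+(t)$ by conjugating the coefficients and replacing $t$ with $-t$. Then \eqref{eq:plus} becomes
\[
\big(d-2\ii\,t\,I\eta\wedge\big)\Psi_-(t)=(1+t)^{2n}\nu\,.
\]
Pick $a_\pm\in\R[t]$ with $a_+(t)(1-t)^{2n}+a_-(t)(1+t)^{2n}=1$. The form $a_+\Psi_++a_-\Psi_-$, written in the variable $\kappa=2\ii\,t$, has the property required in \eqref{prim2}.

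For \eqref{prim1}, repeat the argument up to \eqref{eq:plus} with $t=0$ throughout. The form $\phi(0,z)=z^{-1}\xi-z\bar\xi$ is closed without any assumption on $I\eta$, and \eqref{eq:plus} reads $d\Psi_+=\nu$.
\end{proof}

Exactness on the complement of a non-empty set carries no information by itself. What allows us to integrate across $Z$ is the polynomial dependence on $\kappa$.

\begin{lem}\label{Lem:integration}
Let $M$ be a compact oriented manifold, $\nu$ a smooth form of top degree and $\vartheta$ a real closed $1$-form whose zero set $Z$ has measure zero. Assume that $\vartheta=dx$ on an open neighbourhood $U$ of $Z$, with $x\in C^\infty(U,\R)$ and $x|_Z=0$. If
\[
d\Psi(\kappa)-\kappa\,\vartheta\wedge\Psi(\kappa)=\nu\quad\text{on }M\setminus Z
\]
for some polynomial form $\Psi(\kappa)$, then $\int_M\nu=0$.
\end{lem}
\begin{proof}
Write $\Psi=\sum_{j\ge0}\kappa^j\Psi_j$, with $\Psi_j=0$ for large $j$. The hypothesis means
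\begin{equation}\label{eq:chain}
d\Psi_0=\nu\,,\qquad d\Psi_j=\vartheta\wedge\Psi_{j-1}\,,\quad j\ge1\,.
\end{equation}
Fix $\rho\in C^\infty_c(U,\R)$ equal to $1$ near $Z$. By Stokes' Theorem,
\begin{equation}\label{eq:outside}
\int_M(1-\rho)\nu=\int_Md\rho\wedge\Psi_0\,.
\end{equation}

Let $f\in C^\infty(\R,\R)$ vanish near $0$. The form $\Psi_f:=\sum_j(-1)^jf^{(j)}(x)\Psi_j$ is zero near $Z$, so it is smooth on the whole of $U$. By \eqref{eq:chain},
\[
d\Psi_f=f(x)\nu+\sum_{j\ge1}(-1)^jf^{(j)}(x)\big(d\Psi_j-\vartheta\wedge\Psi_{j-1}\big)=f(x)\nu\,.
\]
Each $d\rho\wedge\Psi_j$ has compact support in $U\setminus Z$, where $x$ is a submersion. Integration along the fibres of $x$ thus produces $h_j\in C_c^\infty(\R,\C)$ such that
\[
\int_Mv(x)\,d\rho\wedge\Psi_j=\int_\R v(s)h_j(s)\,ds\,,\qquad v\in C^\infty(\R,\R)\,.
\]
Using Stokes' Theorem and then integrating by parts on $\R$, we obtain
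\[
\int_M\rho f(x)\nu=-\int_Md\rho\wedge\Psi_f=-\int_\R f(s)\sum_jh_j^{(j)}(s)\,ds\,.
\]
No derivative of $f$ appears in the first and last expressions. Let $f$ tend to $1$ boundedly and pointwise on $\R\setminus\{0\}$. The set $\{x=0\}$ is the union of $Z$ and a smooth hypersurface, so it has measure zero. Since $\int_\R h_j^{(j)}=0$ for $j\ge1$, dominated convergence gives
\[
\int_M\rho\,\nu=-\int_\R h_0(s)\,ds=-\int_Md\rho\wedge\Psi_0\,.
\]
Adding \eqref{eq:outside} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:three} and Corollary \ref{Cor:Ricci}]
If \eqref{it:SL} holds, take a metric with $\eta=0$. By \eqref{eq:dThetaL} every $\Theta_L$ is holomorphic, so \eqref{it:three} and \eqref{it:inf} hold.

Assume \eqref{it:inf}, take an adapted metric, and suppose $\eta\not\equiv0$. By Proposition \ref{Prop:adapted}, the map $L\mapsto[L\eta]$ sends the set of those $L$ with $K(M,L)$ trivial injectively into a bounded subset of the lattice $2\pi H^1(M,\Z)$. This set is then finite, a contradiction. Hence $\eta=0$, which gives \eqref{it:SL}.

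Assume now \eqref{it:three} and take an adapted metric. By Proposition \ref{Prop:adapted}\eqref{ad1}, the forms $I\eta$, $J\eta$ and $K\eta$ are all closed. Suppose that $\eta\not\equiv0$. The $(1,0)$-form $\xi$ is closed, hence holomorphic, so $Z$ is a proper analytic subset of $(M,I)$ and has measure zero.

We claim that $I\eta$ has a primitive near $Z$ which vanishes on $Z$. For $p\in Z$, let $x_p$ be the local primitive with $x_p(p)=0$. In a suitable neighbourhood of $p$, the set $Z$ is a finite union of irreducible components through $p$, each having a connected and dense regular locus. Since $dx_p$ is zero at the points of $Z$, the function $x_p$ vanishes on all these components. Choose $r_p>0$ so that $x_p$ is defined on the Riemannian ball $B(p,3r_p)$ and vanishes on $Z\cap B(p,3r_p)$. If $B(p,r_p)$ meets $B(q,r_q)$ and $r_q\le r_p$, then $B(q,r_q)\subseteq B(p,3r_p)$. The difference $x_p-x_q$ is constant on $B(q,r_q)$ and zero at $q$. Hence the $x_p$ glue to a function on $\bigcup_{p\in Z}B(p,r_p)$, proving the claim.

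Proposition \ref{Prop:primitive}\eqref{prim2} and Lemma \ref{Lem:integration}, with $\vartheta=I\eta$, now give $\int_M\nu=0$. This is impossible for a volume form. Therefore $\eta=0$ and \eqref{it:SL} holds.

Finally, a metric as in Corollary \ref{Cor:Ricci} is adapted, and we have just shown that $\eta=0$ for it, i.e. $\nabla\Omega^n=0$. Every compact $\SL(n,\H)$-manifold has a quaternionic Gauduchon metric by \cite[Proposition 16]{GLV}.
\end{proof}

\section{Proof of Theorem \ref{Thm:two}}\label{Sec:two}

If $M$ is not $\SL(n,\H)$, Theorem \ref{Thm:three} leaves three possibilities for $\mathcal C(M,\mathsf H)$: the empty set, an antipodal pair, or a great circle. We now examine the last one. Let $\hat M\to M$ be the maximal free abelian covering. Its deck group $\Pi$ is the quotient of $H_1(M,\Z)$ by its torsion. For a character $\chi$ of $\Pi$, we denote by $\C_\chi$ the associated local system on $M$.

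\begin{prop}\label{Prop:circle}
Let $(M^n,\mathsf H)$ be a compact hypercomplex manifold which is not $\SL(n,\H)$. Suppose that $\mathcal C(M,\mathsf H)$ contains $L_1$ and $L_2\ne\pm L_1$, and choose the basis $(I,J,K)$ so that $J,K$ span the same plane as $L_1,L_2$. Then, for any adapted metric:
\begin{enumerate}
\item\label{circ1} $\xi$ is a closed holomorphic $1$-form on $(M,I)$, not identically zero, and $Z\ne\emptyset$;
\item\label{circ2} $b_1(M)\ge2$;
\item\label{circ3} $H^{2n}(M,\C_\chi)\ne0$ for uncountably many unitary characters $\chi$ of $\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\eta\not\equiv0$, while $J\eta$ and $K\eta$ are closed by Proposition \ref{Prop:adapted}\eqref{ad1}. If $Z$ were empty, $\nu$ would be exact on $M$ by Proposition \ref{Prop:primitive}\eqref{prim1}. This proves \eqref{circ1}, and \eqref{circ2} follows from Proposition \ref{Prop:adapted}\eqref{ad2}.

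Let $L$ lie on the great circle through $J$ and $K$. The operator $d_L:=d-\ii L\eta\wedge$ squares to zero and computes $H^*(M,\C_{\chi_L})$, for a unitary character $\chi_L$ which determines $[L\eta]$ modulo $2\pi H^1(M,\Z)$. By \eqref{eq:dThetaL}, $d_L\Theta_L=0$ and $d\bar\Theta_L=-\ii L\eta\wedge\bar\Theta_L$. If we had $\Theta_L=d_L\gamma$, then $\nu=d(\gamma\wedge\bar\Theta_L)$ would be exact. Hence $H^{2n}(M,\C_{\chi_L})\ne0$. The classes $[L\eta]$ are pairwise distinct by Proposition \ref{Prop:adapted}\eqref{ad2}, so there are uncountably many characters $\chi_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:two}]
One implication is contained in Theorem \ref{Thm:three}. For the other, we suppose that we are in the situation of Proposition \ref{Prop:circle} and reach a contradiction in each case. Case \eqref{it:b1} is immediate.

\smallskip
In case \eqref{it:hom}, take an invariant hyperhermitian metric. Then $\eta$ is invariant and $\delta\eta$ is constant. Choose $f$ with $dJ(\eta+df)=0$. By Lemma \ref{Lem:max}, $\delta df=-\delta\eta$, and so $f$ is constant. Thus the invariant metric is adapted. A non-zero invariant form has no zeros, against Proposition \ref{Prop:circle}\eqref{circ1}.

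\smallskip
In case \eqref{it:flat}, take an adapted metric. The form $d\eta$ is the curvature of $\nabla$ on $K(M,I)$, so it vanishes. As $\nabla$ is flat and torsion-free, the second covariant derivative of any closed $1$-form is totally symmetric. Applying this to $\eta$, $J\eta$ and $K\eta$, we see that $T:=\nabla\nabla\eta$ is totally symmetric and that $J$ and $K$ can be moved from any argument of $T$ to any other. Therefore
\begin{align*}
T(X,Y,JKW)&=T(JX,Y,KW)=T(JX,KY,W)\\
&=T(X,KY,JW)=T(X,Y,KJW)\,,
\end{align*}
and $T=0$ because $JK=-KJ$.

Let $\tilde M$ be the universal covering, $\mathrm{dev}\colon\tilde M\to\R^{4n}$ the developing map of $\nabla$, and $F$ a primitive of $\eta$ on $\tilde M$. Since $T=0$, we have $F=p\circ\mathrm{dev}$ for a polynomial $p$ of degree at most $2$. Such a polynomial has at most one critical value. All the lifts of a point of $Z\ne\emptyset$ are critical points of $F$, so $F$ takes the same value on them. Hence $\eta$ has no periods, and $\eta=df$ on $M$. But $\delta\eta=0$, so Lemma \ref{Lem:max}\eqref{max2} gives $\eta=0$, a contradiction.

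\smallskip
In case \eqref{it:top} we use a standard fact on free abelian coverings, cf. \cite{DF}, whose proof we recall. The finite-dimensional $\Pi$-module $H^*(\hat M,\C)$ has a composition series whose quotients are characters, and $H^*(\Pi,\C_\psi)=0$ for every non-trivial character $\psi$. So the second page of the Cartan-Leray spectral sequence
\[
H^p\big(\Pi,H^q(\hat M,\C)\otimes\C_\chi\big)\ \Longrightarrow\ H^{p+q}(M,\C_\chi)
\]
vanishes for all but finitely many $\chi$. This contradicts Proposition \ref{Prop:circle}\eqref{circ3}.
\end{proof}

\begin{rmk}\label{Rmk:solv}
If $M$ is diffeomorphic to a compact quotient of a simply connected solvable Lie group by a lattice, then $\hat M$ is aspherical with polycyclic fundamental group, and so its Betti numbers are finite. The same conclusion holds for $M=T^k\times N$ with $N$ compact and simply connected, where $\hat M=\R^k\times N$.
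\end{rmk}

The general case remains unsettled.

\begin{quest}
Is there a compact hypercomplex manifold for which $\mathcal C(M,\mathsf H)$ is a great circle?
\end{quest}

\noindent A negative answer is equivalent to the validity of Theorem \ref{Thm:two} without any of the hypotheses \eqref{it:hom}--\eqref{it:b1}. Suppose that, in Proposition \ref{Prop:circle}, both $K(M,L_1)$ and $K(M,L_2)$ are trivial. Then the periods of $\xi$ lie in a lattice of $\C$ by Proposition \ref{Prop:adapted}\eqref{ad3}, so $(M,I)$ maps holomorphically onto an elliptic curve, and this map must have critical points.

\section{Examples}\label{Sec:Ex}

That one trivial canonical bundle does not imply the $\SL(n,\H)$ condition is due to Andrada and Tolcachier \cite[Example 6.3]{AT}. We describe an explicit example of this phenomenon whose Obata connection is flat. It combines the arithmetic of Inoue surfaces \cite{Inoue} with a semidirect product by a quaternionic representation, as in \cite{BF}.

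\begin{es}\label{Ex:flat}
Equip $\H^2$ with the hypercomplex structure given by left multiplication, and write its points as $(z^1+z^2j,\,z^3+z^4j)$, so that the $z^k$ are $I$-holomorphic coordinates. Let $\lambda>1$, $\mu$, $\bar\mu$ be the roots of $s^3-s-1$. They are algebraic units with $\lambda|\mu|^2=1$. The subgroup
\[
\Lambda:=\big\{\big(p(\lambda)+\ii\,q(\lambda),\,p(\mu),\,q(\bar\mu)\big)\ \big|\ p,q\in\Z[s]\big\}\subset\C^3
\]
is a lattice, and we let it act by translations on $(z^2,z^3,z^4)$. Right multiplication by $(\lambda,\mu)$ is the hypercomplex map
\[
\tau(z^1,z^2,z^3,z^4)=(\lambda z^1,\lambda z^2,\mu z^3,\bar\mu z^4)\,,
\]
which normalises $\Lambda$. The quotient
\[
S:=(\C^*\times\C^3)/(\Lambda\rtimes\langle\tau\rangle)
\]
is a $T^6$-bundle over $\C^*/\lambda^{\Z}$, and it is a compact hypercomplex manifold with flat Obata connection.

Since $\lambda^2|\mu|^2=\lambda$, the form $(z^1)^{-1}dz^1\wedge dz^2\wedge dz^3\wedge dz^4$ descends to $S$ and trivialises $K(S,I)$. On the other hand, the holonomy group contains the linear map $\tau$, whose real determinant is $\lambda^4|\mu|^4=\lambda^2\ne1$. Thus $S$ is not $\SL(2,\H)$, and Theorem \ref{Thm:two} gives $\mathcal C(S,\mathsf H)=\{\pm I\}$.

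Let $c:=\log\mu/\log\lambda$, for any choice of $\log\mu$. The right multiplications by $(\mathrm e^w,\mathrm e^{c\,\mathrm{Re}\,w})$, $w\in\C$, and the translations in $(z^2,z^3,z^4)$ generate an action of a solvable group $\C\ltimes\C^3$ on the universal covering of $S$. This action is simply transitive, preserves the hypercomplex structure and contains the deck transformations. So $S$ is a solvmanifold with an invariant hypercomplex structure. By Remark \ref{Rmk:solv}, it satisfies \eqref{it:hom}, \eqref{it:flat} and \eqref{it:top} of Theorem \ref{Thm:two}. The products $S\times T^{4(n-2)}$ with flat tori have the same properties for all $n\ge2$.
\end{es}

The remaining possibility in Theorem \ref{Thm:two}, namely $\mathcal C(M,\mathsf H)=\emptyset$, occurs even when the quaternionic class of \cite{FG} vanishes.

\begin{es}
Let $S'$ be the manifold $S$ with the basis $(I',J',K'):=(J,K,I)$ for its hypercomplex structure, and equip $M:=S\times S'$ with the structure generated by $I\oplus I'$ and $J\oplus J'$. By \cite[Proposition 3.2 and Remark 3.3]{FG} both factors have $\cqBC=0$, that is, they carry metrics with $\partial_J\alpha=0$. The product metric has the same property, so $\cqBC(M,\mathsf H)=0$. If $\cBC(M,L)=0$, restriction to the first factor forces $L=\pm(I\oplus I')$, while restriction to the second forces $L=\pm(K\oplus K')$. Hence $\cBC(M,L)\ne0$ for every $L\in\mathsf H$.
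\end{es}

\end{document}
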